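\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cX{{\mathcal X}}
\newcommand\bw[1]{{\textstyle\bigwedge^{#1}}}
\newcommand\lagr{\mathbb{LG}(\bw3V)}
\newcommand\contr{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
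\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Singular double EPW-sextics and Hilbert squares:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a complex vector space $V$ of dimension $6$ with a volume form, and give $\bw3V$ the symplectic form $(a,a'):=\vol(a\wedge a')$. The Lagrangian subspaces $F_v:=v\wedge\bw2V$ are the fibers of a vector bundle $F\cong\Omega^3_{\PP(V)}(3)$ with determinant $\cO(-6)$. For $A$ in the Lagrangian Grassmannian $\lagr$, the symplectic form induces a map $\lambda_A\colon F\to A^\vee\otimes\cO_{\PP(V)}$. Unless it is all of $\PP(V)$, the scheme $Y_A:=V(\det\lambda_A)$ is an \emph{EPW-sextic}~\cite{epw}. In that case let $\zeta_A:=\coker\lambda_A$. The sheaf $\cO_{Y_A}\oplus\zeta_A(-3)$ has a natural product, recalled in Subsection~\ref{subsec:equations}. Its spectrum is the \emph{double EPW-sextic} $f_A\colon X_A\to Y_A$. Set
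\begin{align*}
Y_A(k)&:=\{[v]\mid\dim(A\cap F_v)=k\}, &
\Sigma&:=\{A\mid \PP(A)\cap\Gr(3,V)\ne\emptyset\},\\
Y_A[k]&:=\{[v]\mid\dim(A\cap F_v)\ge k\}, &
\Delta&:=\{A\mid Y_A[3]\ne\emptyset\}.
\end{align*}
Our purpose is to give a short proof of the main results of O'Grady's paper~\cite{og3}, namely those listed in its introduction together with its Theorem~4.15. They say that the following hold for every $A\in(\Delta\setminus\Sigma)$.
\begin{enumerate}
\item[(1)]
The sets $Y_A[3]$ and $Y_A(3)$ coincide and are finite. For generic $A$ they have one element.
\item[(2)]
Each $[v_0]\in Y_A(3)$ determines a $K3$ surface $S_A(v_0)\subset\PP^6$ of genus $6$, which contains no lines if $A$ is generic. The generic $K3$ surface of genus $6$ arises in this way.
\item[(3)]
Exactly one point of $X_A$ lies over each point of $Y_A(3)$, and these are the singular points of $X_A$. At each of them $X_A$ is analytically isomorphic to the cone over the incidence variety in $\PP^2\times(\PP^2)^\vee$. A choice $\epsilon$ of one of the two standard small resolutions at each singular point gives a compact complex manifold $X_A^\epsilon$. Let $[v_0]\in Y_A(3)$ and $S:=S_A(v_0)$. For every $\epsilon$ there is a bimeromorphic map $\psi\colon S^{[2]}\dashrightarrow X_A^\epsilon$ which carries the symplectic form of $S^{[2]}$ to a symplectic form on $X_A^\epsilon$ and satisfies
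\begin{equation}\label{eq:class}
\psi^*H_A^\epsilon\sim\mu(D)-\Delta_S^{[2]}
\end{equation}
(the notation is explained below). If $S$ contains no lines, then $\psi$ is an isomorphism for a suitable $\epsilon$.
\item[(4)]
For every $\epsilon$, the family of double EPW-sextics over a small classical neighborhood of $A$ in $\lagr$ admits, without base change, a simultaneous resolution whose fiber over $A$ is $X_A^\epsilon$.
\end{enumerate}
As in~\cite{og3}, one deduces the theorem of~\cite{og2}: the $X_A$ with $A\notin\Sigma\cup\Delta$ form a locally complete family of polarized hyperk\"ahler deformations of $(K3)^{[2]}$.

The heart of the matter is the construction of $\psi$, and we know of two earlier ones. O'Grady starts from the map $g\colon S^{[2]}\dashrightarrow\PP^5$ given by the quadrics containing $S$, see~\cite{og1}. Assuming that $S$ has no lines, he uses the geometry of lines and conics on the quintic del Pezzo threefold to contract a set of disjoint planes in $S^{[2]}$. He then makes an involution, known from earlier work, act on the contraction, identifies the quotient with $Y_A$, and computes the fundamental group of the smooth locus of $Y_A$. Surfaces with lines are left to a specialization argument. Debarre and Kuznetsov~\cite[Theorem~7.7]{dk3} work with a conic bundle over the blow-up of $\PP^5$ at a point. They identify its corank stratification, compare its relative Hilbert scheme of lines with $S^{[2]}$, and compare a Stein factorization with $X_A$ through the theory of double covers developed in~\cite{dk2}. They rely on~\cite{og3} for the local structure of $X_A$. When $S$ contains lines they also describe the birational map as a Mukai flop, a refinement which is not part of Items~(1)--(4) and which we do not prove.

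We keep O'Grady's map $g$ and his idea of using that $S^{[2]}$ is simply connected. We also use the conics of Debarre and Kuznetsov, but one at a time. The simplification is that \emph{an upper bound on the fibers of $g$ is all that is needed}. A single linear algebra inequality (Lemma~\ref{lmm:key}) shows both that $g$ maps to $Y_A$ and that its fibers have at most two points away from $Y_A(3)$. The finitely many remaining fibers inject into planes. So $g^{-1}Y_A(1)$ is simply connected, $g$ lifts to $X_A$, and the lift has degree one. This works whether or not $S$ contains lines. It requires no involution, contraction, relative Hilbert scheme or comparison of double covers. The second simplification is local: we put the whole family of double EPW-sextics in the form $\{\rk N\le1,\ \tr N=s\}$, where $N$ is a $3\times3$ matrix. Item~(4) can be read off from these equations, with no appeal to a contraction theorem.

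No result on EPW-sextics is assumed. Besides textbook material we use the basic properties of $S^{[2]}$ and its deformations~\cite{beau} and, only for the statements on generic objects, Mukai's description of the generic $K3$ surface of genus $6$. Some elementary steps are essentially those of~\cite{og3} or~\cite{dk3}; we prove them and say so where they occur.

Section~\ref{sec:local} deals with the local statements and Item~(4). Section~\ref{sec:k3} completes Items~(1) and~(2). The map $\psi$ is constructed in Section~\ref{sec:hilb}.

\vskip 3mm
\noindent
{\bf Notation and conventions:}
We work over $\CC$, and $\PP(W)$ parametrizes lines in $W$. The support of $\alpha\in\bw{k}W$ is the least subspace $U$ with $\alpha\in\bw{k}U$. The adjugate of a square matrix $M$ is $M^c$. Local arguments take place in the classical topology. We write $H_A$ and $H^\epsilon_A$ for the pull-backs of a hyperplane of $\PP(V)$ to $X_A$ and $X_A^\epsilon$.

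\vskip 2mm
\noindent
Once $A$ and $v_0$ are given, we choose a decomposition $V=[v_0]\oplus V_0$ and define $K\subset\bw2V_0$ by
\[
A\cap F_{v_0}=v_0\wedge K.
\]
If $A\notin\Sigma$, no non-zero element of $K$ is decomposable. We identify $\bw5V_0$ with $\CC$ by $\vol(v_0\wedge\cdot)$. Thus $\bw2V_0$ and $\bw3V_0$ are dual to each other, and for $\alpha,\alpha'\in\bw2V_0$ and $\beta,\beta'\in\bw3V_0$ we have
\begin{equation}\label{eq:pairing}
(v_0\wedge\alpha+\beta,\ v_0\wedge\alpha'+\beta')=\alpha\wedge\beta'-\alpha'\wedge\beta.
\end{equation}

\noindent
For a $K3$ surface $S\subset\PP^6$ with hyperplane section $D$, we let $\mu(D)$ be the divisor class on $S^{[2]}$ of subschemes meeting $D$, and $\Delta_S^{[2]}\sim2\delta$ the divisor of non-reduced subschemes. Recall from~\cite{beau} that $S^{[2]}$ is a simply connected projective hyperk\"ahler fourfold, and that for the Beauville--Bogomolov form $\mu(D)$ and $\delta$ are orthogonal, with squares $D^2$ and $-2$.

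\section{Local models and small resolutions}\label{sec:local}

Throughout this section $A\notin\Sigma$, and $\cU\subset\lagr$ is a neighborhood of $A$ which we shrink as needed. We first describe the strata of $Y_A$, then the double cover, and lastly its small resolutions.

\subsection{The strata of $Y_A$}

Let $[v_0]\in Y_A(k)$ with $k\ge1$, so that $\dim K=k$. Let $m\colon\Sym^2K\to\bw4V_0$ be given by the wedge product. For the next lemma compare~\cite[Proposition~2.5]{og3} and~\cite[Section~2.1]{dk3}.

\begin{lmm}\label{lmm:wedge}
\begin{itemize}
\item[(a)] If $U\subset V_0$ is a hyperplane then $\dim(K\cap\bw2U)\le1$.
\item[(b)] We have $k\le3$. If $k\le2$ then $m$ is injective. If $k=3$ then $\ker m$ is spanned by a tensor of rank $3$.
\end{itemize}
\end{lmm}
\begin{proof}
Item~(a) holds because every line in $\PP(\bw2U)$ meets the quadric $\Gr(2,U)$. If $0\ne\kappa\in K$, then $\kappa\wedge\kappa$ is non-zero and has the same $4$-dimensional support as $\kappa$. By~(a) we get that $m(\kappa^2-\kappa'^2)\ne0$ for linearly independent $\kappa,\kappa'$. So $\ker m$ meets the cone of tensors of rank at most $2$ only at the origin. That cone has dimension $2k-1$, hence $2k-1\le\rk m\le5$. Item~(b) follows.
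\end{proof}

Choose a Lagrangian $B$ transverse to both $A$ and $F_{v_0}$. For $(A',[v])$ near $(A,[v_0])$ the Lagrangian $F_v$ is the graph of a symmetric map $A'\to B\cong(A')^\vee$. In a local frame this is a symmetric $10\times10$ matrix $\gamma(A',[v])$, which represents $\lambda_{A'}$. Completing squares we find an invertible holomorphic matrix $G$ such that
\begin{equation}\label{eq:split}
G^t\gamma\, G=M\oplus 1_{10-k},\qquad M(A,[v_0])=0.
\end{equation}
At $(A,[v_0])$ the differential $dM$ is the restriction of $d\gamma$ to $\ker\gamma\cong K$, written in a basis of $K$ that we are free to choose.

Let us compute it along $\PP(V)$. Take $v=v_0+tu$ with $u\in V_0$, and $\kappa,\kappa'\in K$. The vector $v\wedge\kappa\in F_v$ projects to $v_0\wedge\kappa+O(t)$ in $A$, and $\gamma(A,[v])$ maps $v_0\wedge\kappa'$ to $O(t)$. Therefore, modulo $t^2$,
\[
\gamma(A,[v])(v_0\wedge\kappa,\,v_0\wedge\kappa')\equiv(v\wedge\kappa,\,v_0\wedge\kappa')=-t\,u\wedge\kappa\wedge\kappa'.
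\]
In other words
\begin{equation}\label{eq:diff}
\text{the differential of $M(A,\cdot)$ at $[v_0]$ is $-m^t\colon V_0\to\Sym^2K^\vee$.}
\end{equation}
By Lemma~\ref{lmm:wedge} the map $M(A,\cdot)$ is a submersion at $[v_0]$ if $k\le2$, and an immersion if $k=3$.

\begin{crl}\label{crl:strata}
The set $Y_A[3]=Y_A(3)$ is finite, $\dim Y_A[2]\le2$, and $Y_A$ is an integral sextic which is smooth along $Y_A(1)$.
\end{crl}
\begin{proof}
Near $[v_0]$ the set $Y_A[k]$ is given by $M=0$ and the scheme $Y_A$ by $\det M=0$. This gives everything but integrality, which holds for any hypersurface of $\PP^5$ whose singular locus has dimension at most $2$.
\end{proof}

\subsection{Equations of the double cover}\label{subsec:equations}

The product on $\cO_{Y_A}\oplus\zeta_A(-3)$ is defined by the isomorphisms
\[
\zeta_A\cong\mathcal{E}xt^1(\zeta_A,\cO_{\PP(V)})\cong\mathcal{H}om(\zeta_A,\cO_{Y_A}(6)).
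\]
The first is locally the identity $\coker\gamma=\coker\gamma^t$. The second is the inverse of the coboundary of $0\to\cO\to\cO(6)\to\cO_{Y_A}(6)\to0$. The same construction over $\cU\times\PP(V)$ gives the proper family $\cX\to\cU$ with fibers $X_{A'}$.

Since $y^t\gamma^c\gamma=(\det\gamma)y^t$, the coboundary of the functional $y^t\gamma^c$ is the class of $y$. Hence the products of the ten local generators $x_i$ of $\zeta_A(-3)$ are the entries of $\gamma^c$, up to a unit which we absorb by rescaling the $x_i$. So $\cX$ has local equations
\begin{equation}\label{eq:cover}
\gamma x=0,\qquad xx^t=\gamma^c.
\end{equation}
(They imply $\det\gamma=0$.) These equations are preserved by the substitution $\gamma\mapsto G^t\gamma G$, $x\mapsto G^cx$. For $\gamma=M\oplus1_{10-k}$ they force the last $10-k$ coordinates to vanish, and they reduce to
\begin{equation}\label{eq:reduced}
Mx=0,\qquad xx^t=M^c,\qquad x\in\CC^k.
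\end{equation}
In particular $f_A$ is \'etale of degree $2$ over $Y_A(1)$, and only the point $x=0$ lies over a point of $Y_A[2]$.

Let $\cN$ be the variety of $3\times3$ matrices of rank at most $1$; its relevance was observed in~\cite{og3}. The subvariety $\cN_0$ of traceless matrices is the cone over the incidence variety in $\PP^2\times(\PP^2)^\vee$. It is normal, and singular exactly at $0$.

\begin{prp}\label{prp:normalform}
Let $p\in X_A$ lie over $[v_0]\in Y_A(k)$. If $k\le2$ then $\cX\to\cU$ is smooth at $p$. If $k=3$ there is a holomorphic function $s$ on $\cU$, vanishing at $A$, such that the germ $(\cX,p)$ is isomorphic over $\cU$ to the germ at $(A,0)$ of
\begin{equation}\label{eq:normalform}
\{(A',N)\in\cU\times\cN\mid\tr N=s(A')\}.
\end{equation}
In particular $(X_A,p)\cong(\cN_0,0)$ in this case.
\end{prp}
\begin{proof}
For $k\le2$ the entries $M_{ij}$ with $i\le j$ are part of a system of coordinates on $\cU\times\PP(V)$ relative to $\cU$. If $k=1$, Equations~\eqref{eq:reduced} say that $M=0$ and $x=\pm1$. If $k=2$, they say that $(M_{11},M_{12},M_{22})=(x_2^2,-x_1x_2,x_1^2)$. Both loci are smooth over $\cU$.

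Let $k=3$. Let $\hat x$ be the skew matrix of the cross product with $x$, and put $N:=M+\sqrt{-1}\,\hat x$. Expanding the $2\times2$ minors gives
\[
N^c=(M^c-xx^t)-\sqrt{-1}\,\widehat{Mx}.
\]
Separating the symmetric and skew parts, we see that~\eqref{eq:reduced} are the equations $N^c=0$ of $\cN$.

By Lemma~\ref{lmm:wedge} we may choose the basis $\{\kappa_i\}$ of $K$ so that $\sum\kappa_i^2$ spans $\ker m$. By~\eqref{eq:diff} the map $(A',[v])\mapsto(A',M)$ embeds the germ of $\cU\times\PP(V)$ as a smooth hypersurface of $\cU\times\Sym^2\CC^3$, whose equation for $A'=A$ has linear term $\tr M$. We may therefore write the equation as
\[
\tr(J(A',M)\cdot M)=s(A'),
\]
where $J$ is a holomorphic symmetric matrix with $J(A,0)=1_3$. Thus $\cX$ is cut out in $\cU\times\cN$ by this equation, where now $M=(N+N^t)/2$. As $J$ is symmetric, $\tr(JM)=\tr(JN)$. Finally $(A',N)\mapsto(A',JN)$ is a change of coordinates at $(A,0)$ which preserves the ideal of $2\times2$ minors, and it takes $\cX$ to~\eqref{eq:normalform}.
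\end{proof}

\begin{crl}\label{crl:irreducible}
If $A\in(\Delta\setminus\Sigma)$ then $X_A$ is irreducible.
\end{crl}
\begin{proof}
By the proposition $X_A$ is normal of pure dimension $4$. So its irreducible components are disjoint, and each of them maps onto $Y_A$. But a point of $Y_A(3)$ has only one preimage.
\end{proof}

\subsection{The manifolds $X_A^\epsilon$}\label{subsec:resolutions}

Consider the two familiar resolutions of $\cN$:
\[
\cN^+:=\{(l,N)\in\PP^2\times\cN\mid\im N\subset l\},\qquad
\cN^-:=\{(l,N)\in\PP^2\times\cN\mid\im N^t\subset l\}.
\]
Each is a vector bundle of rank $3$ over $\PP^2$, and the trace is a non-zero linear function on every fiber. Hence
\begin{equation}\label{eq:submersion}
\text{$\tr\colon\cN^\pm\to\CC$ is a submersion.}
\end{equation}
Its zero fibers $\cN_0^\pm\cong T^*\PP^2$ are the two standard small resolutions of $\cN_0$. A choice $\epsilon$ is thus a choice of sign at each singular point of $X_A$.

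\begin{proof}[Proof of Item~(4)]
Near each singular point of $X_A$, replace $\cN$ in~\eqref{eq:normalform} by $\cN^+$ or $\cN^-$ according to $\epsilon$. Nothing changes outside the closed set $N=0$, so these pieces glue to the rest of $\cX$. We get a proper map $\cX^\epsilon\to\cX$ which modifies the fibers $X_{A'}$ only at singular points, and the fiber of $\cX^\epsilon$ over $A$ is $X_A^\epsilon$. By~\eqref{eq:submersion} and Proposition~\ref{prp:normalform} the map $\cX^\epsilon\to\cU$ is smooth along that fiber. Being proper, it is smooth once $\cU$ is shrunk.
\end{proof}

We will recognize $S^{[2]}$ among the $X_A^\epsilon$ by the following criterion, whose proof is the usual argument for uniqueness of flops. The corresponding question for EPW cubes is treated in~\cite{rizzo}.

\begin{prp}\label{prp:recognize}
Let $X'$ be a smooth projective fourfold. Let $\pi\colon X'\to X_A$ be a morphism which is an isomorphism over the smooth locus and has fibers of dimension at most $2$. Then $X'$ is isomorphic over $X_A$ to $X_A^\epsilon$ for some $\epsilon$.
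\end{prp}
\begin{proof}
Let $\cV$ be a small neighborhood of a singular point $p$, and let $\rho^\pm\colon\cV^\pm\to\cV$ be its two standard resolutions. It suffices to show that $\pi^{-1}\cV$ is isomorphic over $\cV$ to one of them. All three manifolds contain $\cV^*:=\cV\setminus\{p\}$, with complement of codimension at least $2$. Let $\cO_\pm(1)$ be the pull-back of $\cO_{\PP^2}(1)$ to $\cV^\pm$. Over $\cV^*$ the section $N\in\im N\otimes\im N^t$ trivializes $\cO_+(-1)\otimes\cO_-(-1)$.

Let $L$ be an effective ample divisor on $X'$. The line bundle $\cO(L)|_{\cV^*}$ extends to $\cV^+$, by taking the strict transform of $\pi(L)$. The canonical bundle of $T^*\PP^2$ is trivial, so $R^1\rho^+_*\cO=0$ by Grauert--Riemenschneider vanishing. The exponential sequence then embeds $(R^1\rho^+_*\cO^*)_p$ in $H^2(\PP^2;\ZZ)$. After shrinking $\cV$ we get
\[
\cO(L)|_{\cV^*}\cong\cO_+(d)|_{\cV^*}\cong\cO_-(-d)|_{\cV^*}
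\]
for some $d\in\ZZ$. By symmetry we may assume that $d\ge0$. Hartogs' theorem gives an isomorphism of graded $\cO_\cV$-algebras
\[
\bigoplus_{n\ge0}\pi_*\cO(nL)|_\cV\cong\bigoplus_{n\ge0}\rho^+_*\cO_+(nd).
\]
The relative $\Proj$ of the left-hand side is $\pi^{-1}\cV$. That of the right-hand side is $\cV^+$ if $d>0$, and $\cV$ if $d=0$. The second case cannot occur because $X'$ is smooth.
\end{proof}

\section{$K3$ surfaces and the divisor $\Delta$}\label{sec:k3}

Here we define $S_A(v_0)$ and finish the proofs of Items~(1) and~(2). The arguments are those of~\cite[Subsections~2.1 and~4.1]{og3}, shortened by the assumption that $A\notin\Sigma$ and by allowing any complement $V_0$.

\subsection{The surface $S_A(v_0)$}

Let $A$ be a Lagrangian and $[v_0]\in Y_A(3)$. The projection $A\to\bw3V_0$ has kernel $v_0\wedge K$. By~\eqref{eq:pairing} its image lies in $E:=\Ann K$, and so it equals $E$, both having dimension $7$. Again by~\eqref{eq:pairing}, we define a symmetric bilinear form $q$ on $E$ by
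\begin{equation}\label{eq:q}
q(\beta,\beta'):=\alpha\wedge\beta'\qquad\text{whenever }v_0\wedge\alpha+\beta\in A.
\end{equation}
Conversely, take any $3$-dimensional $K\subset\bw2V_0$ and any symmetric form $q$ on $E=\Ann K$. They come from the Lagrangian of all $v_0\wedge\alpha+\beta$ such that $\beta\in E$ and $\alpha|_E=q(\beta,\cdot)$. We set
\begin{equation}\label{eq:S}
S_A(v_0):=\Gr(3,V_0)\cap\PP(E)\cap V(q)\subset\PP(E)\cong\PP^6.
\end{equation}

The Pl\"ucker quadrics are the components of the symmetric bilinear map $P$ from $\bw3V_0$ to $V_0$ defined by $\phi(P(\beta,\beta'))=(\phi\contr\beta)\wedge\beta'$ for $\phi\in V_0^\vee$. For $u\in V_0$ and $\eta,\eta'\in\bw2V_0$ the definition gives
\begin{equation}\label{eq:plucker}
P(u\wedge\eta,\,u\wedge\eta')=(u\wedge\eta\wedge\eta')\,u.
\end{equation}
A skew form in five variables has a kernel, so every $\beta\in\bw3V_0\cong\bw2V_0^\vee$ can be written as $u\wedge\eta$. Hence
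\begin{equation}\label{eq:syzygy}
P(\beta,\beta)\wedge\beta=0\qquad\text{for all }\beta\in\bw3V_0.
\end{equation}
We collect the six quadrics which cut out $S_A(v_0)$ in a single map
\begin{equation}\label{eq:b}
b\colon E\times E\to V,\qquad b(\beta,\beta'):=q(\beta,\beta')\,v_0+P(\beta,\beta').
\end{equation}
Under the identification $E=A/(A\cap F_{v_0})$ we have $\phi(b(a,a'))=\vol(v_0\wedge(\phi\contr a)\wedge a')$ for $\phi\in V^\vee$, a formula dual to that of~\cite[Section~3]{dk1}. Thus $S_A(v_0)$ does not depend on $V_0$.

\begin{prp}\label{prp:k3}
Suppose that $\PP(K)\cap\Gr(2,V_0)=\emptyset$. The intersection~\eqref{eq:S} is transverse if and only if $A\notin\Sigma$. If so, $S_A(v_0)$ is a $K3$ surface of genus $6$.
\end{prp}
\begin{proof}
Let $[\beta]\in S_A(v_0)$ and $U:=\supp\beta$. The conormal space of the cone over $\Gr(3,V_0)$ at $\beta$ is $\bw2U$. It consists of decomposable vectors, so it meets $K$ trivially. By~\eqref{eq:q}, transversality fails at $[\beta]$ exactly when $v_0\wedge\alpha+\beta\in A$ for some $\alpha\in\bw2U$. Such a vector lies in $\bw3([v_0]\oplus U)$ and hence is decomposable. Conversely let $v_0\wedge\alpha+\beta\in A$ be non-zero and decomposable. Then $\beta\ne0$ by the hypothesis on $K$, so $\beta$ is decomposable and $\alpha\in\bw2\supp\beta$. Thus $q(\beta,\beta)=\alpha\wedge\beta=0$, and $[\beta]$ is a point of~\eqref{eq:S} at which transversality fails.

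The Grassmannian has dimension $6$, degree $5$ and canonical bundle $\cO(-5)$. By adjunction and Lefschetz, a smooth complete intersection of type $(1,1,1,2)$ in it is a $K3$ surface of degree $10$.
\end{proof}

\subsection{The generic point of $\Delta$}

\begin{proof}[End of the proof of Items~(1) and~(2)]
By Mukai~\cite{mukai}, the generic polarized $K3$ surface of genus $6$ is a transverse intersection of $\Gr(3,V_0)$ with three hyperplanes and a quadric. The pairs $(K,q)$ form an irreducible variety, and the generic plane $\PP(K)$ misses $\Gr(2,V_0)$, which has codimension $3$. By Proposition~\ref{prp:k3} the generic such surface is therefore $S_A(v_0)$ for some $A\in(\Delta\setminus\Sigma)$.

Let $\widetilde\Delta$ be the set of pairs $(A,[v_0])$ with $A\notin\Sigma$ and $[v_0]\in Y_A(3)$; we have just seen that it is not empty. Choosing in turn $[v_0]$, $K$ and $A$ shows that $\widetilde\Delta$ is irreducible of dimension $5+21+28=54$. By Corollary~\ref{crl:strata} the same is true of $\Delta\setminus\Sigma$. The pairs for which $S_A(v_0)$ contains a line form a closed subset of $\widetilde\Delta$. It is a proper subset, because the Picard group of a very general $K3$ surface of genus $6$ is $\ZZ D$.

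Lastly suppose that $A\notin\Sigma$ and that $Y_A(3)$ contains two points $[v_0]\ne[v_1]$. Let $K_i:=A\cap F_{v_i}$. The elements of $F_{v_0}\cap F_{v_1}=v_0\wedge v_1\wedge V$ are decomposable, so $K_0\cap F_{v_1}=0$. Thus $K_1$ lies in the $7$-dimensional space $K_0^\perp\cap F_{v_1}$, and $A$ contains the $6$-dimensional isotropic space $K_0\oplus K_1$. Choosing in turn the two points, $K_0$, $K_1$ and $A$, we find that such $A$ depend on at most $10+21+12+10=53$ parameters. Together with Corollary~\ref{crl:strata} and Proposition~\ref{prp:k3} this proves Items~(1) and~(2).
\end{proof}

\section{The Hilbert square of $S_A(v_0)$}\label{sec:hilb}

Fix $A\in(\Delta\setminus\Sigma)$ and $[v_0]\in Y_A(3)$, and let $S:=S_A(v_0)$. The first subsection bounds the fibers of the map $g$. The second lifts $g$ to $X_A$ and draws the consequences.

\subsection{The map to $Y_A$ and its fibers}

For $Z\in S^{[2]}$ let $\PP(\ell_Z)\subset\PP(E)$ be the line spanned by $Z$, and let $z\in\Sym^2\ell_Z^\vee$ be an equation of $Z$. The components of $b$ vanish on $Z$, so
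\begin{equation}\label{eq:g}
b|_{\ell_Z}=z\otimes v\qquad\text{for some }v\in V.
\end{equation}
We have $v=0$ only if the line lies in $S$. Lines on a $K3$ surface are rigid, hence finite in number. So $v\ne0$ on an open set $S^{[2]}_\circ$ whose complement is a finite union of planes, one for each line in $S$. We define
\[
g\colon S^{[2]}_\circ\to\PP(V),\qquad g(Z):=[v].
\]
Let $\cE_n$ be the tautological bundle on $S^{[2]}$ with fibers $H^0(\cO_Z(nD))$; its first Chern class is $n\mu(D)-\delta$. The equations $z$ span the line bundle $\cL:=\ker(\Sym^2\cE_1\twoheadrightarrow\cE_2)$, and~\eqref{eq:g} is a section of $\cL\otimes V$. Thus $g$ is a morphism, $g^*\cO(1)$ is the restriction of $\cL$, and
\begin{equation}\label{eq:L}
c_1(\cL)=3(\mu(D)-\delta)-(2\mu(D)-\delta)=\mu(D)-2\delta.
\end{equation}

Now let $v=cv_0+u$ with $c\in\CC$ and $0\ne u\in V_0$. Put
\[
R_v:=E\cap(u\wedge\bw2V_0)=\Ann(K+u\wedge V_0).
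\]
The $4$-dimensional space $u\wedge V_0$ consists of decomposable vectors, so it meets $K$ trivially and $\dim R_v=3$. Let $\beta=u\wedge\eta$ and $\beta'=u\wedge\eta'$ belong to $R_v$, and let $a'\in A$ project to $\beta'$. Since $v\wedge\eta=v_0\wedge c\eta+\beta$, Equations~\eqref{eq:pairing} and~\eqref{eq:q} give
\[
(a',v\wedge\eta)=q(\beta,\beta')-c\,u\wedge\eta\wedge\eta'.
\]
Combining this with~\eqref{eq:plucker} we obtain
\begin{equation}\label{eq:key}
b(\beta,\beta')=(u\wedge\eta\wedge\eta')\,v+(a',v\wedge\eta)\,v_0.
\end{equation}
In particular the coefficient of $v_0$ is a symmetric bilinear form $r_v(\beta,\beta')$ on $R_v$. It defines the conic considered in~\cite{dk3}. The next inequality is all that we need to know about it.

\begin{lmm}\label{lmm:key}
If $r_v$ vanishes on a subspace $\ell\subset R_v$ of dimension $d$, then $\dim(A\cap F_v)\ge2d-3$.
\end{lmm}
\begin{proof}
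The projection $\bw3V\to\bw3V_0$ maps $A$ onto $E$ with kernel $v_0\wedge K$. It maps $F_v$ onto $u\wedge\bw2V_0$ with kernel $v_0\wedge u\wedge V_0$. So the preimages $T\subset A$ and $T'\subset F_v$ of $\ell$ have dimensions $d+3$ and $d+4$.

The space $T'$ is spanned by $v_0\wedge u\wedge V_0$ and by the vectors $v\wedge\eta$ with $u\wedge\eta\in\ell$. The former is orthogonal to $T$ because $u\wedge\ell=0$. The latter are orthogonal to $T$ by~\eqref{eq:key}, since $r_v$ vanishes on $\ell$. As $A$ and $F_v$ are Lagrangian, $T+T'$ is isotropic, and hence has dimension at most $10$. Therefore $\dim(T\cap T')\ge(2d+7)-10$.
\end{proof}

\begin{prp}\label{prp:fibers}
The image of $g$ lies in $Y_A$. The fibers of $g$ over $Y_A\setminus Y_A(3)$ have at most two points, and all fibers have dimension at most $2$.
\end{prp}
\begin{proof}
Notice that $Z\in S^{[2]}_\circ$ is determined by $\ell_Z$, because of~\eqref{eq:g}.

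Suppose that $g(Z)=[v]\ne[v_0]$ and write $v=cv_0+u$. For $\beta\in\ell_Z$ we have $P(\beta,\beta)=z(\beta,\beta)u$. By~\eqref{eq:syzygy} we get $u\wedge\beta=0$ for generic $\beta\in\ell_Z$, and hence $\ell_Z\subset R_v$. Comparing~\eqref{eq:g} with~\eqref{eq:key}, we see that $r_v$ vanishes on $\ell_Z$. Lemma~\ref{lmm:key} with $d=2$ gives $[v]\in Y_A$. Moreover $g^{-1}[v]$ injects into the plane $\PP(R_v)^\vee$. If $[v]\notin Y_A(3)$, Lemma~\ref{lmm:key} with $d=3$ gives $r_v\ne0$. A conic contains at most two lines, so $g^{-1}[v]$ has at most two points.

Suppose that $g(Z)=[v_0]$. Then $P$ vanishes on $\ell_Z$, so $\PP(\ell_Z)$ is a line of $\Gr(3,V_0)$. Thus $\ell_Z=\bw2U_2\wedge U_4$ for subspaces $U_2\subset U_4\subset V_0$ of dimensions $2$ and $4$. Let $\phi\in V_0^\vee$ be an equation of $U_4$. Contracting the equality $K\wedge\ell_Z=0$ with $\phi$ gives $(\phi\contr K)\wedge\ell_Z=0$, that is $\phi\contr K\subset U_2$. The kernel of the resulting map $K\to U_2$ is $K\cap\bw2U_4$. By Lemma~\ref{lmm:wedge}(a) the map is onto and its kernel is a point $[\kappa]\in\PP(K)$. This point determines $U_4=\supp\kappa$, then $U_2=\phi\contr K$, and so $Z$. Hence $g^{-1}[v_0]$ injects into the plane $\PP(K)$.
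\end{proof}

\subsection{The lift to $X_A$}

The local assertions of Item~(3) were proved in Section~\ref{sec:local}. What remains is the following theorem.

\begin{thm}[{\rm O'Grady~\cite{og3}}]\label{thm:main}
For every $\epsilon$ there is a bimeromorphic map $\psi\colon S^{[2]}\dashrightarrow X_A^\epsilon$ which satisfies~\eqref{eq:class} and carries the symplectic form of $S^{[2]}$ to a symplectic form on $X_A^\epsilon$. If $S$ contains no lines, then $\psi$ is an isomorphism for a suitable $\epsilon$.
\end{thm}
\begin{proof}
By Corollary~\ref{crl:strata} and Proposition~\ref{prp:fibers} we have $\dim g^{-1}Y_A[2]\le2$. So the complement of $\Omega:=g^{-1}Y_A(1)$ in the simply connected manifold $S^{[2]}$ has codimension at least $2$, and $\Omega$ is simply connected. The \'etale double cover $\Omega\times_{Y_A}X_A\to\Omega$ therefore consists of two copies of $\Omega$. The closure of one copy in $S^{[2]}_\circ\times_{Y_A}X_A$ is finite and birational over the smooth variety $S^{[2]}_\circ$. Hence it is the graph of a morphism
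\[
\pi\colon S^{[2]}_\circ\to X_A,\qquad f_A\circ\pi=g.
\]
Since $g$ is generically finite and $X_A$ is irreducible (Corollary~\ref{crl:irreducible}), $\pi$ is dominant. By Proposition~\ref{prp:fibers} we have $2\deg\pi=\deg g\le2$. So $\pi$ is birational. Let $\psi$ be the induced bimeromorphic map to $X_A^\epsilon$. Equation~\eqref{eq:class} is then~\eqref{eq:L}.

The symplectic form of $S^{[2]}$ pulls back by $\psi^{-1}$ to a $2$-form $\sigma$, which is holomorphic on all of $X_A^\epsilon$ by Hartogs' theorem. The canonical bundle of $Y_A(1)$ is trivial by adjunction. So is that of its \'etale cover $f_A^{-1}Y_A(1)$, and hence that of $X_A^\epsilon$, in which this cover has complement of codimension $2$. The non-zero section $\sigma\wedge\sigma$ therefore vanishes nowhere, and $\sigma$ is symplectic.

Now suppose that $S$ contains no lines, so that $\pi$ is defined on all of $S^{[2]}$. By Proposition~\ref{prp:fibers} it is finite over the smooth locus of $X_A$, and thus an isomorphism there by Zariski's Main Theorem. Its other fibers have dimension at most $2$. Proposition~\ref{prp:recognize} completes the proof.
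\end{proof}

We end with the application to smooth double EPW-sextics, obtained as in~\cite{og3} by deformation and a count of parameters.

\begin{thm}[{\rm O'Grady~\cite{og2}}]
Let $A\in\lagr\setminus(\Sigma\cup\Delta)$. Then $X_A$ is a hyperk\"ahler deformation of $(K3)^{[2]}$, and $H_A$ has Beauville--Bogomolov square $2$. Every small deformation of $(X_A,H_A)$ is again a polarized double EPW-sextic.
\end{thm}
\begin{proof}
The open set $\lagr\setminus(\Sigma\cup\Delta)$ is dense and connected, and by Proposition~\ref{prp:normalform} the $X_A$ vary over it in smooth projective families. Choose $A_0\in(\Delta\setminus\Sigma)$ whose surface $S$ has no lines. Item~(4) at $A_0$ and Theorem~\ref{thm:main} show that $(X_A,H_A)$ is a deformation of $(S^{[2]},\mu(D)-2\delta)$. Being K\"ahler, $X_A$ is hyperk\"ahler~\cite{beau}, and the square of $H_A$ is $10-8=2$.

Next, $(X_A,H_A)$ determines $A$ up to $\PGL(V)$. Indeed Bott's formula gives $H^0(F)=0$ and $H^1(F(n))=0$ for all $n$, whence $H^0(\zeta_A(-2))=0$ and $H^0(\zeta_A)=A^\vee$. By the first equality $f_A$ is the map given by $|H_A|$, and so we recover $\zeta_A$. By the second equality we recover $\lambda_A$ as the kernel of the evaluation map of $\zeta_A$. The ambiguity is an automorphism of $F$, which is a scalar because $F$ is an irreducible homogeneous bundle. Finally $A$ is the image of $H^0(\lambda_A^t)$ in $\bw3V\subset H^0(F^\vee)$.

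It follows that the classifying map from the $55$-dimensional germ $(\lagr,A)$ to the smooth $20$-dimensional germ $\Def(X_A,H_A)$ has central fiber of dimension at most $\dim\PGL(V)=35$. Such a map is open.
\end{proof}

\end{document}
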